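# Toppling ideals from one inequality: a short proof of the Manjunath–Sturmfels theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manjunath and Sturmfels proved that the toppling ideal of a connected graph is resolved by a complex of cyclically ordered partitions. For a saturated graph this resolution is minimal and is the Scarf complex. We give a short, self-contained proof of their theorem, including its statements on Gröbner bases and on the parking function ideal. The proof rests on the inequality $\Lambda(f\vee g)\le\Lambda f\vee\Lambda g$ for the graph Laplacian. It treats all connected graphs at once, with no counting, deformation or lifting of syzygies.

## 1. The theorem and its history

### Notation

Let $G$ be a connected loopless multigraph on $[n]$, $n\ge2$, with $u_{ij}$ edges between $i$ and $j$. It is *saturated* if $u_{ij}>0$ for all $i\ne j$. Its Laplacian is given by
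$$(\Lambda f)_i=\sum_j u_{ij}(f_i-f_j).$$
Put $L=\Lambda\mathbb Z^n$ and $S=\mathbb K[x_1,\dots,x_n]$, where $\mathbb K$ is any field. The *toppling ideal* is
$$I_G=\langle x^a-x^b : a,b\in\mathbb N^n,\ a-b\in L\rangle .$$

Write $\bar U=[n]\setminus U$ and
$$u(i,J)=\sum_{j\in J}u_{ij},\qquad x^{I\to J}=\prod_{i\in I}x_i^{u(i,J)},\qquad m_U=x^{U\to\bar U}.$$
A *firing set* is a nonempty subset $U\subseteq[n-1]$. Each firing set gives a binomial $p_U=m_U-m_{\bar U}$. The *parking function ideal* $M_G$ is generated by the monomials $m_U$ of the firing sets.

A *spanning tree order* is a graded reverse lexicographic order such that, for some spanning tree rooted at $n$, we have $x_j<x_i$ whenever $j$ is the parent of $i$.

We write each cyclically ordered partition of $[n]$ as $\pi=(I_1,\dots,I_r)$ with $n\in I_r$. Let $C_{r-1}$ be the free $S$-module on those with $r$ blocks, so that $C_0=S$. For $r\ge2$ put
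$$d'\pi=\sum_{s=1}^{r-1}(-1)^{s-1}x^{I_s\to I_{s+1}}\,(I_1,\dots,I_s\cup I_{s+1},\dots,I_r),$$
$$d\pi=d'\pi-x^{I_r\to I_1}\,(I_2,\dots,I_{r-1},I_1\cup I_r).$$

**Theorem** (Manjunath–Sturmfels [MS, Theorems 2 and 25]).

**(a)** *For every spanning tree order, the $p_U$ form a Gröbner basis of $I_G$ with initial ideal $M_G$. So do those $p_U$ for which the induced subgraphs $G[U]$ and $G[\bar U]$ are both connected.*

**(b)** *$(C,d)$ and $(C,d')$ are cellular free resolutions of $S/I_G$ and $S/M_G$, respectively.*

**(c)** *Let $G$ be saturated. Then $I_G$ is generic, that is, generated by binomials involving all the variables. The $2^{n-1}-1$ binomials $p_U$ generate it minimally and form a reverse lexicographic Gröbner basis. The resolution $(C,d)$ is minimal and coincides with the Scarf complex.*

The remaining main result of [MS] is Theorem 13, a Riemann–Roch formula for monomial ideals. Its original proof is already elementary. The appendix condenses it for completeness, and I claim no new idea there.

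### Previous proofs

The Gröbner basis goes back to Cori, Rossin and Salvy [CRS], and the resolution of $M_G$ to Postnikov and Shapiro [PoS]. I know of four routes to the resolution of $I_G$.

1. The proof in [MS] obtains (a) from the matrix-tree theorem and the enumeration of parking functions. For saturated $G$, it takes the Scarf complex of $M_G$ from [PoS] and applies two theorems on generic lattice ideals [PeS, Theorems 4.2 and 5.4]. Other graphs are handled by deforming to a saturated graph and degenerating.
2. O'Carroll and Planas-Vilanova [OP] prove that $(C,d)$ is exact, even for strongly connected digraphs. They use an induction that matches the boundaries with Schreyer syzygies. Mohammadi and Shokrieh [MoS1] also use Schreyer's algorithm.
3. Manjunath, Schreyer and Wilmes [MSW] resolve $M_G$ by a decomposition into complexes derived from Koszul complexes. They pass to $I_G$ through a flat family.
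4. Mohammadi and Shokrieh [MoS2] obtain a cellular resolution from Delaunay decompositions, total unimodularity and potential theory. This route is the closest to ours. For cellular resolutions of $M_G$ from hyperplane arrangements, see also [DoS, Ka].

The papers [MSW, MoS1, MoS2] also find *minimal* resolutions for non-saturated graphs. That goes beyond the theorem of [MS] and is not reproved here.

### What is new

The contribution is the proof. Each graded piece of $(C,d)$ is the chain complex of a finite simplicial complex. We build this complex one vertex at a time, from the top down. **Each new vertex is attached along a complex that computes a graded piece of $(C,d')$, and that complex is a cone.** One lemma therefore gives both resolutions and the Gröbner basis, for every $G$. The Scarf complex is then identified directly from its definition. None of the machinery in routes 1–4 is needed.

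Several ingredients are known, and we prove each in the form we use.

- Reading a cellular complex degree by degree is due to Bayer and Sturmfels [BS], and the complex $X$ below appears in [MS, §4].
- Part (i) of the Lemma is the cone argument of [PoS]. Part (ii) is the existence and uniqueness of reduced divisors [CRS, BN].
- Inequality (3) expresses the tropical convexity of linear systems [HMY]. Part (iii) is a discrete counterpart of the contractibility of tropically convex sets [DeS].

Without proof we use only textbook facts: the division algorithm, the criterion for a graded resolution to be minimal, and elementary homotopy theory of cones.

## 2. The lemma

Vectors are compared coordinatewise, and $\vee$ is the coordinatewise maximum. Let $e_U$ be the indicator vector of $U$, and let $\mathbf 1=e_{[n]}$. From the definition of $\Lambda$,
$$(\Lambda e_U)_i=\begin{cases}u(i,\bar U)& i\in U,\\ -u(i,U)& i\notin U.\end{cases}\tag{1}$$
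Thus $x^{\Lambda e_U}=m_U/m_{\bar U}$, so $p_U\in I_G$. Also, for $a\in\mathbb N^n$,
$$m_U\mid x^a\iff \Lambda e_U\le a.\tag{2}$$

Let $V=\{f\in\mathbb Z^n:f_n=0\}$. Since $G$ is connected, $\ker\Lambda$ consists of the constant vectors, so $\Lambda:V\to L$ is a bijection. Call two elements of $V$ *adjacent* if they differ by $\pm e_U$ for a firing set $U$.

Let $X$ be the simplicial complex whose faces are the sets of pairwise adjacent elements of $V$. Adjacent elements are comparable, so the nonempty faces are exactly the chains
$$f<f+e_{U_1}<\dots<f+e_{U_{r-1}},$$
where $U_1\subsetneq\dots\subsetneq U_{r-1}$ are firing sets.

For $b\in\mathbb Z^n$, let $X_b$ be the subcomplex of $X$ induced on
$$P_b=\{f\in V:\Lambda f\le b\}.$$
The map $f\mapsto x^{b-\Lambda f}$ is a bijection from $P_b$ to the monomials of $S$ with exponent in $b+L$. These all have the same total degree, so $P_b$ is finite.

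For $a\in\mathbb N^n$, let $B_a$ be the simplicial complex whose vertices are the firing sets $U$ with $m_U\mid x^a$ and whose faces are the chains under inclusion.

**Lemma.** *Let $a\in\mathbb N^n$, and let $b\in\mathbb Z^n$ satisfy $P_b\ne\emptyset$.*

*(i) If $x^a\in M_G$, then $B_a$ is a cone.*

*(ii) $P_b$ has a greatest element $t$, and $t$ is the only $f\in P_b$ with $x^{b-\Lambda f}\notin M_G$.*

*(iii) $X_b$ is contractible.*

*Proof.* For all $f,g\in\mathbb Z^n$ we have
$$\Lambda(f\vee g)\le\Lambda f\vee\Lambda g.\tag{3}$$
Indeed, fix $i$ and say $f_i\ge g_i$. Replacing $f$ by $f\vee g$ keeps $f_i$ and can only increase the other $f_j$. So it can only decrease $(\Lambda f)_i$.

(i) The complex $B_a$ has a vertex, and by (2) and (3) its vertices are closed under union. The largest vertex can be added to every chain.

(ii) By (3), the finite set $P_b$ is closed under $\vee$, so it has a greatest element $t$. For $f\in P_b$ and a firing set $U$, (2) gives
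$$m_U\mid x^{b-\Lambda f}\iff f+e_U\in P_b.\tag{4}$$
No such $U$ exists for $f=t$. For $f\ne t$, let $h=\max_i(t_i-f_i)\ge1$ and $U=\{i:t_i-f_i=h\}$. Then $U$ is a firing set, and
$$f+e_U=f\vee\bigl(t-(h-1)\mathbf 1\bigr).$$
This vector lies in $P_b$ by (3), because $\Lambda\mathbf 1=0$.

(iii) Build $X_b$ by adding its vertices in order of decreasing coordinate sum, breaking ties arbitrarily. We start with the point $t$. When $f\ne t$ is added, its neighbours already present are exactly the $f+e_U\in P_b$. By (4), they span a copy of $B_{b-\Lambda f}$, which is contractible by (i) and (ii). So each step attaches a cone along a contractible subcomplex, and this preserves the homotopy type. ∎

**Example.** Take $G=K_3$ and $b=(2,2,0)$, and write $f$ as $f_1f_2$. The vertices of $X_b$ are added in the order $22,\ 11,\ 10,\ 01,\ 00$. Their monomials are $x_3^4,\ x_1x_2x_3^2,\ x_2^3x_3,\ x_1^3x_3,\ x_1^2x_2^2$. Each of $11,10,01$ is attached along a point, and $00$ is attached along the path $10,11,01$.

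## 3. Proof of (a)

Let $U$ be a firing set, and let $x_i$ be the smallest variable with $i\in U$. The parent $j$ of $i$ has $x_j<x_i$, so $j\notin U$. Hence $x_j$ divides $m_{\bar U}$ and is smaller than every variable of $m_U$. The two monomials have the same degree, so $m_U$ is the leading term of $p_U$.

Divide any element of $I_G$ by the $p_U$. The remainder lies in $I_G$, so it maps to zero in the group algebra $\mathbb K[\mathbb Z^n/L]$. Its monomials lie outside $M_G$, so by Lemma (ii) they map to distinct group elements. The remainder is therefore zero. Thus the $p_U$ form a Gröbner basis with initial ideal $M_G$, and in particular they generate $I_G$.

For the second statement, take a firing set $U$ and a component $A$ of $G[U]$. Define $W$ by letting $\bar W$ be the component of $G[\bar A]$ that contains $n$. Every other component of $G[\bar A]$ has an edge to $A$, so both $G[W]$ and $G[\bar W]$ are connected. An edge from $W$ to $\bar W$ must start in $A$. It then ends outside $U$, since $A$ is a component of $G[U]$. Hence $m_W\mid m_U$, and the $m_W$ of this kind already generate $M_G$. ∎

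## 4. Proof of (b)

Give each finite nonempty set $F\subset V$ the *label* $\ell(F)=\bigvee_{f\in F}\Lambda f$. Then $F\subseteq P_b$ if and only if $\ell(F)\le b$.

For $\pi=(I_1,\dots,I_r)$ put $U_s=I_1\cup\dots\cup I_s$ and $U_0=\emptyset$. Every nonempty face of $X$ is uniquely of the form
$$\sigma=\sigma(f,\pi)=\{v_0,\dots,v_{r-1}\},\qquad v_s=f+e_{U_s},\quad f\in V.$$
Read the indices of $v_s$ and $I_s$ modulo $r$. For $r\ge2$, deleting $v_s$ from $\sigma$ merges the blocks $I_s$ and $I_{s+1}$. For $s=0$ this means
$$\sigma\setminus v_0=\sigma\bigl(v_1,(I_2,\dots,I_{r-1},I_1\cup I_r)\bigr).$$

**Labels.** Since $\Lambda\mathbf 1=0$, we have $\Lambda v_k-\Lambda v_{k-1}=\Lambda e_{I_k}$ for every $k$ modulo $r$. Let $i\in I_s$. For $k\not\equiv s$, (1) gives
$$(\Lambda v_k)_i=(\Lambda v_{k-1})_i-u(i,I_k).$$
So $(\Lambda v)_i$ weakly decreases as $v$ runs through $v_s,v_{s+1},\dots,v_{s-1}$. In particular $\ell(\sigma)_i=(\Lambda v_s)_i$. Deleting $v_s$ lowers this coordinate of the label by $u(i,I_{s+1})$, and deleting any other vertex leaves it unchanged. Hence, for $r\ge2$,
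$$x^{\ell(\sigma)-\ell(\sigma\setminus v_s)}=x^{I_s\to I_{s+1}}\qquad(0\le s\le r-1).\tag{5}$$

**The complex $(C,d)$.** By (5), $d$ is the map
$$\sigma\mapsto\sum_{s=0}^{r-1}(-1)^{s-1}\,x^{\ell(\sigma)-\ell(\sigma\setminus v_s)}\,(\sigma\setminus v_s)$$
on faces modulo translation. That is, $(C,d)$ is the cellular complex of the labelled complex $X$ modulo $V$.

Put $c_\pi=\ell(\sigma(0,\pi))$, and grade $C$ by $\mathbb Z^n/L$ with $\deg(x^a\pi)=a+c_\pi+L$. Since $\ell(\sigma(f,\pi))=\Lambda f+c_\pi$, the map
$$\sigma(f,\pi)\longmapsto x^{\,b-\Lambda f-c_\pi}\,\pi$$
is a bijection from the nonempty faces of $X_b$ to the monomial basis of $C$ in degree $b+L$. Under this bijection, $d$ is minus the simplicial boundary map of $X_b$.

Therefore $d^2=0$. By Lemma (iii), each $X_b$ is empty or contractible, so $H_k(C,d)=0$ for $k>0$. Finally $d(U,\bar U)=p_U$, so $H_0(C,d)=S/I_G$ by (a).

**The complex $(C,d')$.** Identify $\pi$ with the chain $U_1\subsetneq\dots\subsetneq U_{r-1}$, which is empty when $r=1$. These chains are the faces of the barycentric subdivision of the simplex on $[n-1]$. By (1),
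$$x^{c_\pi}=\operatorname{lcm}(m_{U_1},\dots,m_{U_{r-1}}).$$
By (5) for $s\ge1$, $(C,d')$ is the cellular complex of this subdivision with vertex labels $m_U$.

Grade it by $\mathbb N^n$, with $\pi$ in degree $c_\pi$. Its part of degree $a$ is the augmented chain complex of $B_a$, with the empty face in homological degree $0$. If $x^a\in M_G$, this is exact by Lemma (i). Otherwise $B_a$ has no vertices, and only $\mathbb Kx^a\subset C_0$ remains. So $(C,d')$ resolves $S/M_G$. Since $x_n$ does not occur in $d'$, the same holds over $\mathbb K[x_1,\dots,x_{n-1}]$. ∎

## 5. Proof of (c)

Let $G$ be saturated. The star centred at $n$ is a spanning tree, so (a) applies to every graded reverse lexicographic order with $x_n$ smallest. Each $p_U$ involves all the variables, so $I_G$ is generic. Each coefficient $x^{I_s\to I_{s+1}}$ is nonconstant, so the graded resolution $(C,d)$ is minimal. In particular the $p_U$ are minimal generators.

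A finite nonempty set $F\subset V$ is a *Scarf set* if no other such set has the same label. Identifying $V$ with $L$, the Scarf complex of $I_G$ is by definition the cellular complex of the Scarf sets modulo translation [PeS]. By Section 4, it remains to show that the Scarf sets are exactly the nonempty faces of $X$.

**Scarf sets are faces.** Let $f\ne g$ lie in a Scarf set $F$, and put $b=\Lambda f\vee\Lambda g$. A third element of $P_b$ could be added to $F$, or removed from it, without changing $\ell(F)$. So $P_b=\{f,g\}$. By Lemma (iii), $X_b$ is connected, so $f$ and $g$ are adjacent. Hence $F$ is a face.

**Faces are Scarf sets.** After a translation, the face is $\sigma=\sigma(0,\pi)$. Put $b=\ell(\sigma)$. By Section 4 and (1), $b_i=u(i,\bar U_s)$ for $i\in I_s$ and $1\le s\le r$.

Let $g\in P_b$. Among the indices at which $g$ is maximal, choose $i\in I_s$ with $s\in\{1,\dots,r\}$ as large as possible. Then $g_i-g_j\ge0$ for $j\in U_s$, and $g_i-g_j\ge1$ for $j\notin U_s$. So
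$$b_i\ \ge\ \sum_j u_{ij}(g_i-g_j)\ \ge\ u(i,\bar U_s)\ =\ b_i .$$
Since $u_{ij}>0$ for all $j\ne i$, all these bounds on $g_i-g_j$ are equalities. Thus $g-e_{U_s}$ is constant, and $g_n=0$ forces $g=v_s$.

Every set with label $b$ is therefore contained in $\sigma$. By (5), every nonempty proper subset of $\sigma$ has a smaller label. So $\sigma$ is a Scarf set. ∎

This completes the proof of the theorem.

**Remark (digraphs).** We used the symmetry $u_{ij}=u_{ji}$ only in the last paragraph of Section 3 and to know that the vectors in $L$ have degree zero. For a strongly connected digraph, keep the same formulas. The kernel of $\Lambda$ still consists of the constants, and the Perron–Frobenius theorem gives a positive integer vector $\nu$ with $\nu^{\mathsf T}\Lambda=0$. Set $\deg x_i=\nu_i$, and use spanning trees directed away from $n$. Then (b), (c) and the first sentence of (a) hold with the same proofs. This recovers the main theorem of [OP] (Theorem 6.1 there).

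## Appendix: Riemann–Roch for monomial ideals

Write $|v|=\sum_i v_i$ and $v^+=v\vee0$. Let $M$ be a proper artinian monomial ideal. Let $\Sigma$ be the set of exponents of its socle monomials, that is, the maximal $c\geq 0$ with $x^c\notin M$. Following [MS], the rank of a Laurent monomial is
$$\operatorname{rank}(x^b)=\min_{c\in\Sigma}|(b-c)^+|-1 .$$

For $b\ge0$ this agrees with [MS, Definition 7]: it is one less than the least $|a|$ such that $0\le a\le b$ and $x^{b-a}\notin M$. Indeed, for $0\le a\le b$, we have $x^{b-a}\notin M$ if and only if $a\ge(b-c)^+$ for some $c\in\Sigma$. Moreover, $(b-c)^+$ itself lies between $0$ and $b$.

**Theorem** [MS, Theorem 13]. *Suppose that $M$ is level of genus $\gamma$, meaning $|c|=\gamma-1$ for all $c\in\Sigma$, and reflection-invariant, meaning $K-\Sigma=\Sigma$ for some vector $K$. Then every Laurent monomial $x^b$ satisfies*
$$\operatorname{rank}(x^b)-\operatorname{rank}(x^{K-b})=|b|-\gamma+1 .$$

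*Proof.* For $c\in\Sigma$, the identity $|v^+|=|(-v)^+|+|v|$ with $v=b-c$ gives
$$|(b-c)^+|=\bigl|\bigl((K-b)-(K-c)\bigr)^+\bigr|+|b|-\gamma+1 .$$
Take the minimum over $c\in\Sigma$, noting that $K-c$ also runs through $\Sigma$. ∎

## References

- [BN] M. Baker and S. Norine, *Riemann–Roch and Abel–Jacobi theory on a finite graph*, Adv. Math. 215 (2007), 766–788.
- [BS] D. Bayer and B. Sturmfels, *Cellular resolutions of monomial modules*, J. Reine Angew. Math. 502 (1998), 123–140.
- [CRS] R. Cori, D. Rossin and B. Salvy, *Polynomial ideals for sandpiles and their Gröbner bases*, Theoret. Comput. Sci. 276 (2002), 1–15.
- [DeS] M. Develin and B. Sturmfels, *Tropical convexity*, Doc. Math. 9 (2004), 1–27.
- [DoS] A. Dochtermann and R. Sanyal, *Laplacian ideals, arrangements, and resolutions*, arXiv:1212.6244.
- [HMY] C. Haase, G. Musiker and J. Yu, *Linear systems on tropical curves*, arXiv:0909.3685.
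- [Ka] R. Karki, *Restricted chip-firing: toric toppling ideals, Picard groups, and cellular resolutions*, arXiv:2602.16184.
- [MoS1] F. Mohammadi and F. Shokrieh, *Divisors on graphs, connected flags, and syzygies*, arXiv:1210.6622.
- [MoS2] F. Mohammadi and F. Shokrieh, *Divisors on graphs, binomial and monomial ideals, and cellular resolutions*, arXiv:1306.5351.
- [MS] M. Manjunath and B. Sturmfels, *Monomials, binomials and Riemann–Roch*, J. Algebraic Combin. 37 (2013), 737–756; arXiv:1201.4357.
- [MSW] M. Manjunath, F.-O. Schreyer and J. Wilmes, *Minimal free resolutions of the G-parking function ideal and the toppling ideal*, Trans. Amer. Math. Soc. 367 (2015), 2853–2874.
- [OP] L. O'Carroll and F. Planas-Vilanova, *Minimal free resolutions of lattice ideals of digraphs*, Algebraic Combinatorics 1 (2018); arXiv:1701.07990.
- [PeS] I. Peeva and B. Sturmfels, *Generic lattice ideals*, J. Amer. Math. Soc. 11 (1998), 363–373.
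- [PoS] A. Postnikov and B. Shapiro, *Trees, parking functions, syzygies, and deformations of monomial ideals*, Trans. Amer. Math. Soc. 356 (2004), 3109–3142.
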